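\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\kk}{\mathsf{k}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Ergodic Theorems for the Frontier of Log-Correlated Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lalley and Sellke conjectured, and Arguin, Bovier, and Kistler proved, that the empirical law of the recentred maximum of branching Brownian motion converges almost surely to a randomly shifted Gumbel law. We prove this ergodic theorem for log-correlated Gaussian fields in every dimension, including circle averages of the planar Gaussian free field. Time is the logarithm of the inverse regularisation scale. We also show that the position of the maximum almost surely equidistributes according to the normalised critical multiplicative chaos. The theorem extends to the landscape around the extremal points, to the low-temperature Gibbs measures, and to a single realisation of the random Euler product.
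\end{abstract}

\section{Introduction and results}

Log-correlated fields include the planar Gaussian free field (GFF) and the random models of the Riemann zeta function. Their extreme values are expected to behave like those of branching Brownian motion (BBM). Let $M_t^{\rm BBM}$ be the position of the rightmost particle of a BBM and $Z_\infty$ the limit of its derivative martingale. Bramson~\cite{Bramson} proved that $M_t^{\rm BBM}$ converges in law after recentring. Lalley and Sellke~\cite{LS} identified the limit as a Gumbel law shifted by a multiple of $\log Z_\infty$, and conjectured that this law can be read off a single realisation:
\begin{equation}\label{eq:LS}
\frac1T\int_0^T\one\Big\{M^{\rm BBM}_t-\sqrt2\,t+\tfrac{3}{2\sqrt2}\log t\le y\Big\}\dd t\longrightarrow\exp\big(-CZ_\infty e^{-\sqrt2y}\big)\quad\text{a.s.}
\end{equation}
Arguin, Bovier, and Kistler proved \eqref{eq:LS} in~\cite{ABK1} and extended it to the extremal process in~\cite{ABK2}. Flath~\cite{Flath} recently gave a shorter proof, repaired a gap, and allowed unbounded functions of the maximum.

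Convergence in law has been carried over from trees to fields~\cite{BDZ,Madaule,DRZ,BL1,BL2}. To our knowledge, the ergodic theorem has not. Its proofs use independent subtrees and Fisher--KPP asymptotics, and a field has neither. We prove it here.

Let $U\subset\R^d$ be a domain and $X$ a centred Gaussian random distribution on $U$ with covariance
\[
\log\frac1{|x-y|}+g(x,y),\qquad g\in H^s_{\rm loc}(U\times U)\ \text{ for some }s>d.
\]
This is the usual setting of critical multiplicative chaos~\cite{JSW,Powell}. It contains the planar GFF, for which $g$ is smooth. Let $\theta$ be a compactly supported probability measure on $\R^d$ with $|\hat\theta(\xi)|\le C|\xi|^{-1/2}$. Examples are smooth bumps and the uniform measures on a ball or, for $d\ge2$, on a sphere. Write $\theta_t$ for the image of $\theta$ under $z\mapsto e^{-t}z$, and set
\[
X_t:=X*\theta_t,\qquad \gamma:=\sqrt{2d},\qquad m_t:=\gamma t-\frac3{2\gamma}\log t .
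\]
We use versions that are jointly measurable and continuous in space. On a compact subset of $U$, $X_t$ is defined for all large $t$. Its values for the other $t$ do not affect the limits below.

The role of $Z_\infty$ is played by the critical chaos. When $\theta$ has a smooth density, the limit
\begin{equation}\label{eq:mu}
\mu(\mathrm dx):=\lim_{t\to\infty}\sqrt t\,\exp\big(\gamma X_t(x)-d\Var X_t(x)+d\,g(x,x)\big)\dd x
\end{equation}
exists in probability and does not depend on $\theta$. It is an atomless Radon measure with full support~\cite{DRSV1,DRSV2,JS,JSW,Powell}. For the GFF, $\mu$ is the critical Liouville measure.

Fix a nonempty compact set $A\subset U$ which is the closure of its interior and whose boundary has Lebesgue measure zero. Let $M_t:=\max_AX_t$, and let $x_t^*\in A$ be any measurable choice of a point where the maximum is attained.

\begin{theorem}[Ergodic theorem for the maximum and its position]\label{thm:max}
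There is a constant $C_\star\in(0,\infty)$, depending only on $d$ and $\theta$, such that almost surely, for all $y\in\R$ and $\varphi\in C(A)$,
\[
\frac1T\int_0^T\varphi(x_t^*)\,\one\{M_t-m_t\le y\}\dd t\;\xrightarrow[T\to\infty]{}\;\frac{\int_A\varphi\dd\mu}{\mu(A)}\;\exp\big(-C_\star\,\mu(A)\,e^{-\gamma y}\big).
\]
In particular, almost surely, $\frac1T\int_0^T\delta_{x_t^*}\dd t$ converges weakly to $\mu(\,\cdot\cap A)/\mu(A)$.
\end{theorem}

The last statement is an almost sure construction of the normalised critical chaos, as the occupation measure of the maximiser. It involves no renormalisation.

Theorem~\ref{thm:max} follows from an ergodic theorem for the whole extremal landscape. The field seen from $x$ at its own scale is
\[
X_{t,x}(z):=X_t(x+e^{-t}z)-m_t .
\]
A Borel map $f:C(\R^d)\to[0,\infty]$ is a \emph{test functional} if there are $K\ge0$, $\beta>\gamma$ and $C_0\ge1$ such that $f(\phi)\le f(\phi')$ whenever $\phi\le\phi'$ on $\{|z|\le K\}$, and
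\begin{equation}\label{eq:test}
1\wedge f(\phi)\le C_0\,w\Big(\sup_{|z|\le K}\phi(z)\Big),\qquad\text{where } w(y):=1\wedge e^{\beta y}.
\end{equation}
In particular $f(\phi)$ depends only on $\phi$ restricted to $\{|z|\le K\}$. The class is stable under sums and under the vertical shifts $f(\cdot+a)$, $a\in\R$. It contains
\[
f^{\max}(\phi):=\infty\cdot\one\{\phi(0)>0\},\qquad f^\beta(\phi):=e^{\beta\phi(0)}\quad(\beta>\gamma),
\]
and the indicators $\one\{\phi(z_1)>y_1,\dots,\phi(z_m)>y_m\}$, which describe the shape of the field near its high points.

\begin{theorem}[Functional ergodic theorem]\label{thm:func}
To each test functional $f$ corresponds a constant $\Lambda(f)\in[0,\infty)$, depending only on $d$, $\theta$ and $f$, with
\[
\Lambda(f(\cdot+a))=e^{\gamma a}\Lambda(f),\qquad\Lambda(f^{\max})>0,\qquad\Lambda(f^\beta)>0,
\]
such that the following holds. Let $f_1,\dots,f_N$ be test functionals. Almost surely, for all $\varphi\in C(U)$ and all disjoint Borel sets $A_1,\dots,A_N$ that are relatively compact in $U$ and satisfy $\mu(\partial A_k)=0$,
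\[
\frac1T\int_0^T\exp\Big(-e^{dt}\sum_{k=1}^N\int_{A_k}f_k\big(X_{t,x}+\varphi(x)\big)\dd x\Big)\dd t
\;\xrightarrow[T\to\infty]{}\;\exp\Big(-\sum_{k=1}^N\Lambda(f_k)\int_{A_k}e^{\gamma\varphi}\dd\mu\Big).
\]
\end{theorem}

A single sample also displays the statistics of the glassy phase. Let $\mathcal G_t^\beta$ be the probability measure on $A$ with density proportional to $e^{\beta X_t}$.

\begin{theorem}[Ergodic theorem for the Gibbs measures]\label{thm:gibbs}
Let $\beta>\gamma$. Almost surely, $\frac1T\int_0^T\delta_{\mathcal G^\beta_t}\dd t$ converges weakly to the conditional law, given $\mu$, of $\sum_i\mathsf w_i\delta_{\mathsf x_i}$. Here $(\mathsf w_i)$ is Poisson--Dirichlet with parameters $(\gamma/\beta,0)$, and $(\mathsf x_i)$ is an independent i.i.d.\ sequence with law $\mu(\,\cdot\cap A)/\mu(A)$.
\end{theorem}

Our last result concerns a non-Gaussian field. Let $\chi(p)$, $p$ prime, be independent and uniform on the unit circle, and let
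\[
\zeta_t(x):=\prod_{\log\log p\le t}\big(1-\chi(p)p^{-1/2-ix}\big)^{-1},\qquad x\in[0,1].
\]
This is the standard random model for the Fyodorov--Hiary--Keating conjecture~\cite{FHK,ABH,SW}.

\begin{theorem}[Ergodic theorem for the random Euler product]\label{thm:euler}
Let $x_t^*$ be a measurable choice of maximiser of $|\zeta_t|$ on $[0,1]$. There is a random finite measure $\mu_\zeta$ on $[0,1]$, atomless and with full support, such that almost surely, for all $y\in\R$ and $\varphi\in C([0,1])$,
\[
\frac1T\int_0^T\varphi(x_t^*)\,\one\big\{\log|\zeta_t(x_t^*)|\le t-\tfrac34\log t+y\big\}\dd t\longrightarrow\frac{\int\varphi\dd\mu_\zeta}{\mu_\zeta([0,1])}\exp\big(-\mu_\zeta([0,1])e^{-2y}\big).
\]
\end{theorem}

As in \cite{ABK1,Flath}, we condition on the coarse scales and bound a two-time covariance. As in~\cite{Flath}, the reason for decorrelation is that extremal points at distant times split early. Our proof takes neither convergence in law nor sharp tail asymptotics as input. On each window $[T,4T]$ we approximate the extremal points by a Cox process whose intensity contains an unidentified constant. The error is polynomial in $T$. Comparing overlapping windows then shows that these constants converge, and the Borel--Cantelli lemma applies.

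\section{Proof of Theorem~\ref{thm:func}}\label{sec:main}

We first prove the theorem, with a rate, for a reference field built from white noise, and then transfer it to $X$. Standard tools are collected in Section~\ref{sec:tools}. The lemmas of the present section are proved in Section~\ref{sec:lemmas}.

Fix a smooth, radial, radially non-increasing function $\psi\ge0$, supported in $B(0,1/2)$, with $\|\psi\|_2=1$. Let $W$ be a white noise on $\R_+\times\R^d$, and let $\F_u$ be generated by its restriction to $[0,u]\times\R^d$. Set
\[
L_t(x):=\int_0^t\!\!\int_{\R^d} e^{du/2}\psi\big(e^u(x-y)\big)W(\mathrm du,\mathrm dy),\qquad V_t(x):=\gamma t-L_t(x).
\]
For fixed $x$, $t\mapsto L_t(x)$ is a standard Brownian motion. The limit $L=L_\infty$ is a $\star$-scale invariant field. Its covariance is $\log(1/|x-y|)+g_0(x-y)$ with $g_0$ smooth. For every cube $Q$,
\begin{equation}\label{eq:Z}
Z_t(Q):=\int_QV_t(x)_+\,e^{dt-\gamma V_t(x)}\dd x\;\xrightarrow[t\to\infty]{\P}\;\mu_L(Q)\in(0,\infty),
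\end{equation}
where $\mu_L$ is the critical chaos of $L$ (Lemma~\ref{lem:known}). All cubes are closed and parallel to the axes.

\begin{definition}[Cut-off]
A \emph{cut-off} of $L$ is a field
\[
Y_t(x)=\int_0^\infty\!\!\int_{\R^d} e^{du/2}\psi_{t-u}\big(e^u(x-y)\big)W(\mathrm du,\mathrm dy),
\]
where $(\psi_v)_{v\in\R}$ is a measurable family of real functions in $L^2(\R^d)$ such that, for some $C,\alpha>0$,
\begin{align}
\|\psi_v-\psi\one_{v\ge0}\|_2&\le Ce^{-\alpha|v|},&&v\in\R,\tag{C1}\label{C1}\\
\int_\R\|\psi_v(\cdot+e^{-v}z)-\psi_v\|_2^2\dd v&\le C|z|,&&|z|\le1,\tag{C2}\label{C2}\\
\int_\R\int_{|y|\ge\frac12+\lambda e^{-v}}\psi_v(y)^2\dd y\dd v&\le C\lambda^{-\alpha},&&\lambda\ge1.\tag{C3}\label{C3}
\end{align}
\end{definition}

\begin{lemma}\label{lem:examples}
The fields $L_t$ and $L*\theta_t$ are cut-offs. For $d=1$, so is the \emph{sharp cut-off}, defined by $\hat\psi_v=\hat\psi\,\one_{[-e^v,e^v]}$.
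\end{lemma}

Fix a cut-off $Y$, cubes $Q_1,\dots,Q_N$ with disjoint interiors, and test functionals $f_1,\dots,f_N$ with common constants $K,\beta,C_0$. Put $Y_{t,x}(z):=Y_t(x+e^{-t}z)-m_t$ and
\[
F_t:=\exp\Big(-e^{dt}\sum_{k=1}^N\int_{Q_k}f_k(Y_{t,x})\dd x\Big).
\]

\begin{theorem}\label{thm:ref}
There are constants $\kappa(f)\in[0,\infty)$, depending only on the cut-off and on $f$, such that almost surely
\[
\frac1T\int_0^TF_t\dd t=\exp\Big(-\sum_{k=1}^N\kappa(f_k)\mu_L(Q_k)\Big)+O(T^{-1/30}).
\]
Moreover $\kappa(f(\cdot+a))=e^{\gamma a}\kappa(f)$, $\kappa(f^{\max})>0$ and $\kappa(f^\beta)>0$.
\end{theorem}

In the proof, the constants $c,C$ and the threshold for ``$T$ large'' may depend on $d$, the cut-off and the cubes. They depend on the $f_k$ \emph{only through $K,\beta,C_0$}. We use the parameters
\[
r:=T^{1/4},\qquad\rho:=\log^2T,\qquad R\in\big[\tfrac12\sqrt T,2\sqrt T\big],\qquad b\in\big[\tfrac12\log^3T,2\log^3T\big].
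\]
All bounds are uniform in $R$, $b$ and $t\in[T,4T]$. Given $t$, the \emph{fine field} below scale $n$ around $z$ is
\[
\Xi_{n,z}(x):=\int_n^\infty\!\!\int_{|y-z|\le e^{-n}}e^{du/2}\psi_{t-u}\big(e^u(x-y)\big)W(\mathrm du,\mathrm dy).
\]
It is independent of $\F_n$. Unless stated otherwise, we take
\[
n:=t-r,\qquad\ell:=T^{-2}e^{-n},\qquad h:=\tfrac3{2\gamma}\log t .
\]

Consider the cubes of the grid $\ell\mathbb Z^d$ that lie in one of the $Q_k$, and index them by $i\in\I_t$. Let $x_i$ be the centre of cube $i$, and let $Q_{k(i)}$ contain it. The \emph{box} $B_i$ is the cube with centre $x_i$ and side $(1-1/T)\ell$. On $B_i$ we freeze the coarse scales, replacing $Y_t$ by
\[
Y^i(x):=L_n(x_i)+\Xi_{n,x_i}(x).
\]
We say that box $i$ is \emph{localised} on the event
\[
E_i:=\big\{V_u(x_i)>h+b\ \text{ for all }u\in[R,n]\big\}.
\]
Finally, with $Y^i_x(z):=Y^i(x+e^{-t}z)-m_t$, define
\[
J_i:=1-\exp\Big(-e^{dt}\int_{B_i}f_{k(i)}(Y^i_x)\dd x\Big),\qquad I_i:=J_i\one_{E_i},\qquad p_i:=\E[I_i\mid\F_R].
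\]
For $f_{k(i)}=f^{\max}$, $I_i$ is the indicator that box $i$ is localised and that $Y^i$ exceeds $m_t$ on it.

\begin{lemma}[Localisation]\label{lem:loc}
$\E\big|F_t-\prod_{i\in\I_t}(1-I_i)\big|\le CT^{-1/9}$.
\end{lemma}

\begin{lemma}[Conditional mean]\label{lem:mean}
There are numbers $\kappa_{T,b}(f)\in[0,CT^{1/8}]$, which do not depend on $t$, $R$ or the cubes, such that
\begin{equation}\label{eq:shift}
\kappa_{T,b}(f(\cdot-a))=e^{-\gamma a}\kappa_{T,b+a}(f)
\end{equation}
and
\[
\E\Big|\prod_{i\in\I_t}(1-p_i)-G_{T,R,b}\Big|\le CT^{-1/9},\qquad\text{where }G_{T,R,b}:=\exp\Big(-\sum_k\kappa_{T,b}(f_k)Z_R(Q_k)\Big).
\]
Moreover, for $T$ large,
\begin{equation}\label{eq:psmall}
\sum_{i\in\I_t}\E p_i\le T,\qquad\sup_{x\in\R^d}\ \sum_{i\in\I_t:\,|x_i-x|\le2e^{-R}}p_i\le e^{-b}.
\end{equation}
\end{lemma}

For $s\neq t$ we regard $\I_s$ and $\I_t$ as disjoint sets. Write $i\sim j$ if $|x_i-x_j|\le2e^{-R}$. The next lemma is the counterpart of early branching~\cite[Theorem~1.3]{Flath}.

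\begin{lemma}[Early splitting]\label{lem:early}
Let $T\le s\le t\le4T$, with either $s=t$ or $t-s\ge r$. Then
\[
\sum_{i\in\I_s,\ j\in\I_t:\ i\sim j,\ i\ne j}\E[I_iI_j]\le C/T.
\]
\end{lemma}

The last ingredient is a two-family form of the Chen--Stein bound~\cite{AGG}. It replaces the correlation inequality used in~\cite{Flath}.

\begin{lemma}\label{lem:cox}
Let $(I_i)$ be a finite family of $[0,1]$-valued variables, $\F$ a $\sigma$-field, and $p_i=\E[I_i\mid\F]$. Let $\sim$ be a reflexive symmetric relation such that, given $\F$, each $I_i$ is independent of $(I_j)_{j\not\sim i}$. Put $D_S:=\prod_{i\in S}(1-I_i)-\prod_{i\in S}(1-p_i)$. For disjoint index sets $S,S'$,
\[
\big|\E[D_SD_{S'}]\big|\le\sum_{i\sim j,\ i\ne j}\E\big[(I_i+p_i)(I_j+p_j)\big].
\]
\end{lemma}

These four lemmas give the key estimate.

\begin{proposition}\label{prop:window}
For $T$ large and every interval $J\subset[T,4T]$,
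\[
\Big\|\frac1T\int_J\big(F_t-G_{T,R,b}\big)\dd t\Big\|_{L^2(\P)}\le CT^{-1/18}.
\]
\end{proposition}

\begin{proof}
Let $s,t\in[T,4T]$ with $t-s\ge r$. For $i\in\I_s\cup\I_t$, the variable $I_i$ is a function of $V_R(x_i)$ and of the restriction of $W$ to $(R,\infty)\times B(x_i,e^{-R})$. Lemma~\ref{lem:cox} therefore applies with $\F=\F_R$. We bound the terms $I_iI_j$ by Lemma~\ref{lem:early} and the others by \eqref{eq:psmall}, and get
\[
\big|\E[D_{\I_s}D_{\I_t}]\big|\le C/T+CTe^{-b}\le C/T.
\]
By Lemmas~\ref{lem:loc} and~\ref{lem:mean}, $\E|F_t-G_{T,R,b}-D_{\I_t}|\le CT^{-1/9}$, and likewise at time $s$. All these variables are bounded, so
\[
\big|\E\big[(F_s-G_{T,R,b})(F_t-G_{T,R,b})\big]\big|\le CT^{-1/9}.
\]
Now integrate over $J^2$. The set $\{|t-s|<r\}$ has area at most $6rT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ref}]
Apply Proposition~\ref{prop:window} with $J=[2T,4T]$, once at $T$ and once at $2T$. For any admissible parameters this gives
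\begin{equation}\label{eq:overlap}
\|G_{T,R,b}-G_{2T,R',b'}\|_{L^2(\P)}\le CT^{-1/18}.
\end{equation}

\noindent\textbf{The constants.} Take a single cube $Q$ and a single test functional $f$, and write $\kappa_T:=\kappa_{T,\log^3T}(f)$. Define $a$ by $e^{\gamma a}=\max\{1,\kappa_T,\kappa_{2T}\}$, so that $0\le a\le\log T$. The functional $f(\cdot-a)$ satisfies \eqref{eq:test} with the same constants as $f$. Apply \eqref{eq:overlap} to it with
\[
R=R'=\sqrt T,\qquad b=\log^3T-a,\qquad b'=\log^3(2T)-a.
\]
By \eqref{eq:shift}, the numbers $\lambda:=e^{-\gamma a}\kappa_T$ and $\lambda':=e^{-\gamma a}\kappa_{2T}$, which lie in $[0,1]$, satisfy
\[
|\lambda-\lambda'|\;\E\big[Z_R(Q)e^{-Z_R(Q)}\big]\le\E\big|e^{-\lambda Z_R(Q)}-e^{-\lambda'Z_R(Q)}\big|\le CT^{-1/18}.
\]
The expectation on the left is bounded below by \eqref{eq:Z}. Hence
\[
|\kappa_T-\kappa_{2T}|\le CT^{-1/18}\max\{1,\kappa_T,\kappa_{2T}\}.
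\]
Thus $(\kappa_{2^j})_j$ is bounded, and then Cauchy. Call its limit $\kappa(f)$.

For fixed $a\in\R$, apply \eqref{eq:overlap} to $f(\cdot-a)$ with $b=\log^3T-a$ and $b'=\log^3(2T)$, and let $T=2^j\to\infty$. We obtain $e^{-\gamma a}\kappa(f)=\kappa(f(\cdot-a))$.

\medskip\noindent\textbf{Almost sure convergence.} Return to $N$ cubes. Let $G_T:=G_{T,\sqrt T,\log^3T}$ and $G:=\exp(-\sum_k\kappa(f_k)\mu_L(Q_k))$. Then $G_{2^j}\to G$ in probability, and summing \eqref{eq:overlap} gives $\|G_{2^j}-G\|_{L^2(\P)}\le C2^{-j/18}$. Split $[0,T]$ into dyadic intervals and use Proposition~\ref{prop:window} on each. This yields
\[
\E[\Delta_T^2]\le CT^{-1/9},\qquad\text{where }\Delta_T:=\frac1T\int_0^T(F_t-G)\dd t .
\]
For $T_j=j^{30}$ we get $\P(|\Delta_{T_j}|>1/j)\le Cj^{-4/3}$. So $|\Delta_{T_j}|\le1/j$ for all large $j$, almost surely. Since $|F_t-G|\le1$, we have $|\Delta_T-\Delta_{T_j}|\le C/j$ on $[T_j,T_{j+1}]$. Therefore $\Delta_T=O(T^{-1/30})$.

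\medskip\noindent\textbf{Positivity.} By Lemmas~\ref{lem:known}(b) and~\ref{lem:cov}, $\max_{[0,1]^d}Y_t-m_t$ is tight. If $\kappa(f^{\max})$ vanished, the time averages of $\P(\max_{[0,1]^d}Y_t\le m_t-a)$ would tend to $1$ for every $a$, contradicting tightness.

The field $\bar Y_t(x):=\int_{[0,1]^d}Y_t(x+e^{-t}z)\dd z$ inherits the hypotheses of Lemma~\ref{lem:known}(b) from $Y_t$, so its recentred maximum is also tight. By Jensen's inequality,
\[
e^{dt}\int_{[0,2]^d}e^{\beta(Y_t(x)-m_t)}\dd x\ge\exp\Big(\beta\big(\max_{[0,1]^d}\bar Y_t-m_t\big)\Big).
\]
Thus $\limsup_t\E F_t<1$ for $f^\beta$ on $[0,2]^d$, and $\kappa(f^\beta)>0$.
\end{proof}

An almost sure statement of this kind survives continuous perturbations, however they depend on $W$.

\begin{proposition}[Stability]\label{prop:stab}
Let $Y$ be a cut-off. Let $(X_t)$ be any measurable family of random continuous functions on an open set $U$ such that, almost surely, $X_t-Y_t$ converges locally uniformly to a function $H$. Then the conclusion of Theorem~\ref{thm:func} holds with $\Lambda=\kappa$ and $\mu=e^{\gamma H}\mu_L$.
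\end{proposition}

\begin{proof}
Put $f_0:=f_1+\dots+f_N$. Almost surely, $\mu_L$ charges no face of a dyadic cube, and Theorem~\ref{thm:ref} holds for all finite families of dyadic cubes of equal size, each carrying a rational shift of one of $f_0,\dots,f_N$. We work on this event and fix $\varphi$ and $A_1,\dots,A_N$.

Consider the dyadic cubes $Q$ of side $2^{-j}$ that meet $\bigcup_kA_k$, with $j$ large. Choose rationals $a_Q^-<\min_Q(H+\varphi)$ and $a_Q^+>\max_Q(H+\varphi)$, within $2^{-j}$ of these values. For $t$ large, $x\in Q$ and $|z|\le K$,
\[
Y_{t,x}(z)+a_Q^-\le X_{t,x}(z)+\varphi(x)\le Y_{t,x}(z)+a_Q^+ .
\]
If $Q$ lies in some $A_k$, the integrand on $Q$ is between $f_k(Y_{t,x}+a_Q^-)$ and $f_k(Y_{t,x}+a_Q^+)$. Otherwise $Q$ meets $\bigcup_k\partial A_k$, and the integrand is between $0$ and $f_0(Y_{t,x}+a_Q^+)$. Hence every limit point of the time average lies in $[e^{-S_j^+-S_j^0},e^{-S_j^-}]$, where
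\[
S_j^\pm:=\sum_k\kappa(f_k)\sum_{Q\subset A_k}e^{\gamma a_Q^\pm}\mu_L(Q),\qquad S_j^0:=\kappa(f_0)\sum_{Q\cap\bigcup_k\partial A_k\ne\emptyset}e^{\gamma a_Q^+}\mu_L(Q).
\]
Since $\mu_L(\partial A_k)=0$, as $j\to\infty$ we have $S_j^0\to0$ and $S_j^\pm\to\sum_k\kappa(f_k)\int_{A_k}e^{\gamma(H+\varphi)}\dd\mu_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:func}]
It suffices to work in a bounded subdomain whose closure lies in $U$. By Lemma~\ref{lem:known}(c), after enlarging the probability space, $X=L+H$ there, with $H$ continuous. So $X_t=Y_t+H*\theta_t$ with $Y_t=L*\theta_t$, and Proposition~\ref{prop:stab} applies.

It remains to identify the measure. For a smooth mollifier, $\Var X_t(x)-\Var Y_t(x)\to g(x,x)-g_0(0)$ locally uniformly. By Lemma~\ref{lem:known}(a), the measure \eqref{eq:mu} therefore equals $c_0e^{\gamma H}\mu_L$, where $c_0$ does not depend on $X$. Take $\Lambda:=\kappa/c_0$.
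\end{proof}

\section{Proof of Theorems~\ref{thm:max},~\ref{thm:gibbs} and~\ref{thm:euler}}

By Lemma~\ref{lem:known}(a), a given set of Lebesgue measure zero is almost surely not charged by $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Set $C_\star:=\Lambda(f^{\max})$. Fix $j$, and let $A_1,\dots,A_N$ be the nonempty intersections of the interior of $A$ with the interiors of the dyadic cubes of side $2^{-j}$. Their closures cover $A$. Almost surely $\mu(\partial A_k)=0$, $\mu(A_k)>0$ and $\sum_k\mu(A_k)=\mu(A)$. Let $M_t^k:=\sup_{A_k}X_t-m_t$.

Apply Theorem~\ref{thm:func} with $f_k=f^{\max}(\cdot-y_k)$. Almost surely, for all rational $y_1,\dots,y_N$,
\[
\frac1T\int_0^T\one\{M_t^k\le y_k\text{ for all }k\}\dd t\longrightarrow\prod_k\exp\big(-C_\star\mu(A_k)e^{-\gamma y_k}\big).
\]
So the empirical law of $(M_t^k)_k$ converges weakly to that of a vector of independent Gumbel variables. The largest coordinate of this vector is almost surely unique. Its index equals $k$ with probability $\mu(A_k)/\mu(A)$ and is independent of its value, whose distribution function is $\exp(-C_\star\mu(A)e^{-\gamma y})$.

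By the continuous mapping theorem, the empirical law of the index and value of $\max_kM_t^k=M_t-m_t$ converges to this product law, and ties occupy a vanishing fraction of time. When the maximising index $k$ is unique, $x_t^*\in\bar A_k$. This proves the claim up to an error controlled by the oscillation of $\varphi$ at scale $2^{-j}$. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
Let $\nu_t(\mathrm dx):=\one_A(x)e^{dt+\beta(X_t(x)-m_t)}\dd x$. Apply Theorem~\ref{thm:func} to $f^\beta$ with $\varphi=\beta^{-1}\log\phi$. Almost surely, for all strictly positive $\phi\in C(A)$,
\[
\frac1T\int_0^Te^{-\int\phi\dd\nu_t}\dd t\longrightarrow\exp\Big(-\Lambda(f^\beta)\int_A\phi^{\gamma/\beta}\dd\mu\Big).
\]
Given $\mu$, the limit is the Laplace functional of $\nu=\sum_is_i\delta_{\mathsf x_i}$, where $(\mathsf x_i,s_i)$ is a Poisson process on $A\times(0,\infty)$ with intensity a positive multiple of $\mu(\mathrm dx)\,s^{-1-\gamma/\beta}\dd s$. Small constant functions $\phi$ show that the empirical laws of $\nu_t$ are tight, and the Laplace functional identifies their limit as the law of $\nu$. Since $0<\nu(A)<\infty$, the empirical law of $\mathcal G_t^\beta=\nu_t/\nu_t(A)$ converges to the law of $\nu/\nu(A)$. This is the law in the statement.
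\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Let $Y$ be the sharp cut-off. We construct a coupling under which $\sqrt2\log|\zeta_t|-Y_t$ converges uniformly on $[0,1]$, almost surely. Extend this difference by constants to $\R$ and call its limit $H$. Proposition~\ref{prop:stab} and the proof of Theorem~\ref{thm:max} then give the result with $\mu_\zeta=\kappa(f^{\max})e^{\sqrt2H}\mu_L$, because $m_t/\sqrt2=t-\frac34\log t$.

Saksman and Webb~\cite{SW} couple $(\chi(p))$ with i.i.d.\ standard complex Gaussian variables $(N_p)$ so that, almost surely, $\log\zeta_t-\Gamma_t$ converges uniformly on $[0,1]$, where
\[
\Gamma_t(x):=\sum_{\log\log p\le t}N_p\,p^{-1/2-ix}.
\]
It therefore suffices to couple $\sqrt2\operatorname{Re}\Gamma_t$ with $Y_t$. By Plancherel's identity,
\[
\Cov\big(Y_s(x),Y_t(x')\big)=\int_0^{e^{s\wedge t}}\cos\big(\xi(x-x')\big)\frac{\sigma(\xi)^2}{\xi}\dd\xi,\qquad\sigma(\xi)^2:=\frac1\pi\int_0^\xi|\hat\psi|^2 ,
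\]
and $1-\sigma(\xi)$ decays faster than any power. So we may write
\[
Y_t(x)=\sqrt2\operatorname{Re}\int_0^{e^t}\sigma(\xi)e^{-i\xi x}\xi^{-1/2}\dd\mathsf B_\xi,
\]
where $\mathsf B$ is a complex Brownian motion with $\E|\mathsf B_1|^2=1$.

Let $\omega(t):=\exp(\sum_{\log\log p\le t}1/p-\mathsf m)$, where $\mathsf m$ is the Meissel--Mertens constant. The prime number theorem gives $\omega(t)=e^t+O(e^{-2t})$. Let $\mathsf J_p$ be the interval over which $\omega$ jumps at $t=\log\log p$. These intervals tile $(e^{-\mathsf m},\infty)$. They satisfy $\int_{\mathsf J_p}\xi^{-1}\dd\xi=1/p$, and $|\xi-\log p|\le C\xi^{-2}$ for $\xi\in\mathsf J_p$. We may thus take $N_p:=\sqrt p\int_{\mathsf J_p}\xi^{-1/2}\dd\mathsf B_\xi$. Consider the $H^1([0,1])$-valued martingale
\[
D_u(x):=\int_0^u\Big(\sigma(\xi)e^{-i\xi x}-\sum_p\one_{\mathsf J_p}(\xi)p^{-ix}\Big)\xi^{-1/2}\dd\mathsf B_\xi .
\]
The $H^1$ norm of the bracket is $O(\sqrt\xi)$ near $0$ and $O(1/\xi)$ at infinity. Hence $D$ is bounded in $L^2$ and converges uniformly on $[0,1]$, almost surely. Moreover,
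\[
\sqrt2\operatorname{Re}D_{\omega(t)}=Y_{\log\omega(t)}-\sqrt2\operatorname{Re}\Gamma_t .
\]

Finally, Lemma~\ref{lem:gauss} applies to the real and imaginary parts of $\sqrt j\int_j^u\sigma(\xi)e^{-i(\xi-j)x}\xi^{-1/2}\dd\mathsf B_\xi$, $(u,x)\in[j,j+2]\times[0,1]$, uniformly in the integer $j$. By the Borel--Cantelli lemma, the supremum of its modulus is at most $j^{1/4}$ for large $j$. Since $\omega(t)-e^t\to0$, it follows that $Y_{\log\omega(t)}-Y_t\to0$ uniformly on $[0,1]$.
\end{proof}

\section{Gaussian estimates and toolbox}\label{sec:tools}

We use three results on log-correlated fields from the literature.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[(a)] {\rm\cite{DRSV1,DRSV2,JS,Powell}} The measures $V_te^{dt-\gamma V_t}\dd x$ converge almost surely to a stationary, atomless Radon measure $\mu_L$ with full support. The masses of a given cube converge too. For $X=L$, the limit \eqref{eq:mu} is $c_0\mu_L$ for a constant $c_0>0$.
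\item[(b)] {\rm\cite[Theorem~1.1]{Acosta}} Let $\Gamma_t$ be centred Gaussian fields on $[0,1]^d$ with covariance $\min\{t,\log(1/|x-x'|)\}+O(1)$. Assume $\E(\Gamma_t(x)-\Gamma_t(x'))^2\le Ce^t|x-x'|$ for $|x-x'|\le e^{-t}$. Then $\max\Gamma_t-m_t$ is tight as $t\to\infty$.
\item[(c)] {\rm\cite[Theorem~A]{JSW}} On any bounded subdomain whose closure lies in $U$, the fields $X$ and $L$ can be coupled so that $X-L$ is almost surely H\"older continuous.
\end{enumerate}
\end{lemma}

By (b), $V_t>0$ on a given cube with probability tending to one, so (a) implies \eqref{eq:Z}. If $E$ is a Lebesgue-null Borel set, then $\int\mu_L(E+z)\dd z=0$ by Fubini's theorem. Stationarity then gives $\mu_L(E)=0$ almost surely.

\begin{lemma}\label{lem:cov}
Uniformly in $s,t\ge0$ and in $x,x'$ in a bounded set,
\[
\Cov\big(Y_s(x),Y_t(x')\big)=\min\Big\{s,t,\log\frac1{|x-x'|}\Big\}+O(1).
\]
The same holds if one or both fields are replaced by $L$. For bounded $e^t|x-x'|$,
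\begin{equation}\label{eq:incr}
\E\big(Y_t(x)-Y_t(x')\big)^2\le Ce^t|x-x'|.
\end{equation}
The bound \eqref{eq:incr} remains true if the white noise integral defining $Y_t$ is restricted to a deterministic set. Finally, $\Var\Xi_{n,z}(x)\le t-n+C$ for $n\le t$.
\end{lemma}

\begin{proof}
The covariance equals $\int_0^\infty\langle\psi_{s-u}(\cdot+e^u(x-x')),\psi_{t-u}\rangle\dd u$. By \eqref{C1}, replacing $\psi_v$ by $\psi\one_{v\ge0}$ in either factor changes it by $O(1)$. After both replacements it equals $\int_0^{s\wedge t}(\psi*\psi)(e^u(x-x'))\dd u$. The function $\psi*\psi$ is Lipschitz, equals $1$ at the origin and vanishes outside $B(0,1)$, which gives the first claim. The others follow from \eqref{C2} and \eqref{C1}.
\end{proof}

The next lemma combines Dudley's entropy bound with Gaussian concentration; see \cite[Chapters~5 and~13]{BLM}.

\begin{lemma}\label{lem:gauss}
Let $\Gamma$ be a continuous centred Gaussian field on a subset of $\R^m$ of diameter at most $C_1$. Assume $\E(\Gamma(x)-\Gamma(x'))^2\le C_1|x-x'|$ and $\Var\Gamma\le\sigma^2$. Then $\E\sup\Gamma\le C(m,C_1)\min\{1,\sigma^{3/4}\}$ and, for $\lambda\ge0$,
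\[
\P\big(\sup\Gamma-\E\sup\Gamma>\lambda\big)\le e^{-\lambda^2/2\sigma^2},\qquad\E e^{\lambda\sup\Gamma}\le e^{\lambda\E\sup\Gamma+\lambda^2\sigma^2/2}.
\]
\end{lemma}

Let $\kk_\tau(x,y)$, $x,y>0$, be the transition density of Brownian motion killed at $0$. With drift $\gamma$, this density becomes $e^{\gamma(y-x)-d\tau}\kk_\tau(x,y)$.

\begin{lemma}\label{lem:bm}
We have
\[
1-\frac{x^2+y^2}{2\tau}\le\frac{\kk_\tau(x,y)}{\sqrt{2/\pi}\;xy\,\tau^{-3/2}}\le1 .
\]
A Brownian bridge from $x$ to $y$ of length $\tau$, conditioned to stay positive, visits $[0,b']$ during $[r',\tau-r']$ with probability at most $Cb'/\sqrt{r'}$. Here $C$ is universal.
\end{lemma}

\begin{proof}
The first claim follows from $\kk_\tau(x,y)=\sqrt{2/(\pi\tau)}\,e^{-(x^2+y^2)/2\tau}\sinh(xy/\tau)$ and $a\le\sinh a\le ae^a$.

The conditioned bridge is a three-dimensional Bessel bridge, which is stochastically increasing in its endpoints. So we may take $x=y=0$, and it is then the norm of a Brownian bridge in $\R^3$. On $[0,\tau/2]$, the law of this bridge has density at most $2^{3/2}$ with respect to that of a Brownian motion $\mathsf W$. The probability that $\mathsf W$ visits $B(0,b')$ after time $r'$ is at most $b'\,\E|\mathsf W_{r'}|^{-1}=Cb'/\sqrt{r'}$. Time reversal handles $[\tau/2,\tau]$.
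\end{proof}

In the remaining lemmas $T$ is large and $t\in[T,4T]$. Let $Q_0$ be a cube containing the unit neighbourhood of $\bigcup_kQ_k$. A \emph{$t$-cell} is a cube $\Delta$ of the grid $e^{-t}\mathbb Z^d$ that meets $\bigcup_kQ_k$. We write $\Delta^+$ for its closed $Ke^{-t}$-neighbourhood.

\begin{lemma}\label{lem:omega}
The event
\[
\Omega_T:=\big\{|\nabla L_u(x)|\le Te^u\text{ and }V_u(x)>-\rho\ \text{ for all }u\le4T,\ x\in Q_0\big\}
\]
has probability at least $1-C/T$.
\end{lemma}

\begin{proof}
Let $j\le4T$ be an integer. After rescaling space by $e^j$, Lemma~\ref{lem:gauss} applies with bounded $\sigma$ to the coordinates of $e^{-j}\nabla L_u(x)$, for $u\in[j,j+1]$ and $x$ in a cube of side $e^{-j}$. By a union bound, the gradient condition fails with probability at most $e^{-cT^2}$.

If the gradient condition holds and $V_u(x)\le-\rho$ with $u\in[j,j+1]$, then $V_u(z)\le1-\rho$ for some $z$ in a fixed net of $CT^de^{dj}$ points. By the maximal inequality for the martingale $e^{du-\gamma V_u(z)}$, this has probability at most $e^{-dj-\gamma(\rho-1)}$ for each $z$. The sum over $z$ and $j$ is at most $CT^{d+1}e^{-\gamma\rho}$.
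\end{proof}

\begin{lemma}[Freezing]\label{lem:freeze}
For any $0\le n\le t-\rho$ and $z\in\R^d$,
\[
\P\Big(\sup_{|x-z|\le dT^{-2}e^{-n}}\big|Y_t(x)-L_n(z)-\Xi_{n,z}(x)\big|>1/T\Big)\le e^{-cT^2}.
\]
\end{lemma}

\begin{proof}
Call the difference $D(x)$. By \eqref{C1}, the scales $u\le n$ contribute to its variance at most
\[
C\int_0^n\big(e^{-\alpha(t-u)}+e^u|x-z|\big)^2\dd u\le CT^{-4}.
\]
The rest of $D(x)$ is the integral over $u>n$ and $|y-z|>e^{-n}$. On this set,
\[
e^u|x-y|\ge\tfrac34e^{u-n}\ge\tfrac12+\tfrac14e^{t-n}e^{-(t-u)} .
\]
By \eqref{C3} it contributes at most $Ce^{-\alpha\rho}$. Thus $\Var D(x)\le CT^{-4}$.

The increments of $D$ are those of $Y_t$ with the noise restricted to a fixed set, so they satisfy \eqref{eq:incr}. Cover the ball by at most $Ce^{dt}$ subsets of diameter $e^{-t}$ and apply Lemma~\ref{lem:gauss} to $\pm D$ on each. The expected suprema are $O(T^{-3/2})$, so each subset contributes at most $e^{-cT^2}$.
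\end{proof}

\begin{lemma}\label{lem:cell}
Let $0\le n\le t-1$, $v:=t-n$, $z\in\R^d$, and let $\Delta$ be a $t$-cell. Put $\Xi^*:=\sup_{\Delta^+}\Xi_{n,z}-\gamma v$. For $m=0,1,2,3$,
\[
\int_\R|y|^me^{\gamma y}\,\E\,w(\Xi^*-y)\dd y\le Cv^{m/2}e^{-dv}.
\]
\end{lemma}

\begin{proof}
Since $\beta>\gamma$, the integral is at most $C\,\E[(1+|\Xi^*|)^me^{\gamma\Xi^*}]$. For $\lambda=\gamma\pm v^{-1/2}$, Lemmas~\ref{lem:cov} and~\ref{lem:gauss} give
\[
\E e^{\lambda\Xi^*}\le Ce^{\lambda^2v/2-\lambda\gamma v}=Ce^{1/2-dv}.
\]
Conclude with $(1+|y|)^m\le Cv^{m/2}\cosh(y/\sqrt v)$.
\end{proof}

\section{Proof of intermediate lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
For $L_t$ we have $\psi_v=\psi\one_{v\ge0}$, and the conditions are immediate. In the other two cases $\hat\psi_v(\xi)=\hat\psi(\xi)\hat\theta(e^{-v}\xi)$, with $\hat\theta=\one_{[-1,1]}$ for the sharp cut-off. In both,
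\[
|\hat\theta(\xi)-1|\le C|\xi|,\qquad|\hat\theta(\xi)|^2\le C(1+|\xi|)^{-1}\le C|\xi|^{-1/2}.
\]
These bounds give \eqref{C1} for $v\ge0$ and $v<0$ respectively. As $\psi$ is radial, $\int_\R|\hat\psi(e^v\xi)|^2e^{dv}\dd v=C|\xi|^{-d}$. So the left side of \eqref{C2} equals
\[
C\int_{\R^d}|\hat\theta(\xi)|^2\,|e^{iz\cdot\xi}-1|^2\frac{\mathrm d\xi}{|\xi|^d}\le C\int_0^\infty\min\{1,|z|^2u^2\}\frac{\mathrm du}{u^2}\le C|z|.
\]

For compactly supported $\theta$, the left side of \eqref{C3} is bounded by \eqref{C1} and vanishes for large $\lambda$. For the sharp cut-off, the Fourier transform of $\psi_v-\psi\one_{v\ge0}$ has total variation at most $C(1\wedge e^{-v})$. Hence $|\psi_v(y)|\le C(1\wedge e^{-v})/|y|$ for $|y|\ge1/2$, and the inner integral in \eqref{C3} is at most $Ce^{-|v|}/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cox}]
Order $S$ and telescope:
\[
D_S=\sum_{i\in S}(p_i-I_i)\Pi_i,\qquad\Pi_i:=\prod_{j\in S,\,j<i}(1-I_j)\prod_{j\in S,\,j>i}(1-p_j).
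\]
The expression $\Pi_iD_{S'}$ does not involve $I_i$ and is $1$-Lipschitz in each other $I_j$. Let $\Pi_i'$ be obtained from it by replacing $I_j$ with $p_j$ for all $j\sim i$. Then $\E[(p_i-I_i)\Pi_i']=0$ by conditional independence, and $|\Pi_iD_{S'}-\Pi_i'|\le\sum_{j\sim i,\,j\ne i}|I_j-p_j|$. Sum over $i$.
\end{proof}

For a $t$-cell $\Delta$, put $Y_\Delta^*:=\sup_{\Delta^+}Y_t-m_t$. Distinct boxes at time $t$ are at distance at least $\ell/T$, which is much larger than $e^{-t}$. So a $t$-cell meets at most one of them. Let $\Omega_t'$ be the event that $|Y_t-Y^i|\le1/T$ on $B(x_i,d\ell)$ for all $i\in\I_t$. This ball contains $\Delta^+$ for every $t$-cell $\Delta$ meeting $B_i$. By Lemma~\ref{lem:freeze}, $\P(\Omega_t')\ge1-e^{-cT^2}$.

We will use the inequality $1-e^{-\sum a_\Delta}\le\sum(1\wedge a_\Delta)$ for $a_\Delta\in[0,\infty]$. Together with \eqref{eq:test} and $w(y+1)\le e^\beta w(y)$, it gives
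\begin{equation}\label{eq:Jbound}
J_i\le C\sum_{\Delta\cap B_i\ne\emptyset}w(Y^*_\Delta)\qquad\text{on }\Omega_t'.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Call a $t$-cell \emph{bad} if it is not contained in a localised box. Let
\[
\varepsilon:=1\wedge\sum_{\Delta\text{ bad}}w(Y_\Delta^*).
\]

\noindent\textbf{Reduction to bad cells.} Let $F_t^\circ$ be defined like $F_t$, with the integrals restricted to $\bigcup_iB_i$. For $\eta\in\R$ let
\[
\Phi(\eta):=\exp\Big(-e^{dt}\sum_{i\in\I_t}\int_{B_i}f_{k(i)}(Y_x^i+\eta)\dd x\Big),\qquad\text{so that }\Phi(0)=\prod_i(1-J_i).
\]
Bad cells cover $\bigcup_kQ_k\setminus\bigcup_iB_i$, and every cell meeting a non-localised box is bad. Hence, on $\Omega'_t$,
\[
|F_t-F_t^\circ|\le C\varepsilon,\qquad\Big|\Phi(0)-\prod_i(1-I_i)\Big|\le C\varepsilon,\qquad|F_t^\circ-\Phi(0)|\le\Phi(-1/T)-\Phi(1/T),
\]
where the last bound uses the monotonicity of the $f_k$.

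Shifting $W$ by a suitable constant multiple of $\eta\one_{[0,1]\times Q_0}$ adds exactly $\eta$ to every $L_n(x_i)$ and does not change the fine fields. By the Cameron--Martin theorem, this shift changes the law of $W$ by at most $C|\eta|$ in total variation. So $\E[\Phi(-1/T)-\Phi(1/T)]\le C/T$. It remains to show $\E\varepsilon\le CT^{-1/9}$.

\medskip\noindent\textbf{First moment.} Put $n':=t-\rho$. For a $t$-cell $\Delta$ with centre $z$, let $\Xi^*:=\sup_{\Delta^+}\Xi_{n',z}-\gamma\rho$, which is independent of $\F_{n'}$. By Lemmas~\ref{lem:omega} and~\ref{lem:freeze}, outside an event of probability $C/T$, $\Omega_T$ holds and every cell satisfies
\[
w(Y_\Delta^*)\le Cw_\Delta,\qquad w_\Delta:=w\big(\Xi^*+h-V_{n'}(z)\big)\one\{V_u(z)>-\rho\text{ for all }u\le n'\}.
\]
The process $V(z)+\rho$ is a Brownian motion with drift $\gamma$ started at $\rho$. By Lemmas~\ref{lem:bm} and~\ref{lem:cell}, and since $e^{\gamma h}=t^{3/2}$,
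\begin{align}
\E w_\Delta&=\int_0^\infty e^{\gamma(y-\rho)-dn'}\kk_{n'}(\rho,y)\,\E\,w(\Xi^*+h+\rho-y)\dd y\notag\\
&\le C\rho\,e^{-dn'}\int_\R(h+\rho+|y|)e^{\gamma y}\,\E\,w(\Xi^*-y)\dd y\le C\rho^2e^{-dt}.\label{eq:first}
\end{align}

At most $Ce^{dt}/T$ cells are not contained in any box. They contribute at most $C\rho^2/T$.

Now let $\Delta\subset B_i$, and suppose that $\Omega_T$ holds and $E_i$ fails. For $u\le n$ we have $|V_u(z)-V_u(x_i)|\le Te^nd\ell\le1$. So $V(z)+\rho$ visits $[0,2b]$ during $[R,n]\subset[r/2,n'-r/2]$. By Lemma~\ref{lem:bm}, imposing this visit multiplies the bound \eqref{eq:first} by $Cb/\sqrt r$. Altogether,
\[
\E\varepsilon\le C\rho^2\Big(\frac1T+\frac b{\sqrt r}\Big)\le CT^{-1/8}\log^7T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
For a test functional $f$ and $y\in\R$, let
\[
\Psi_f(y):=\E\Big[1-\exp\Big(-e^{dt}\int_{B_i}f\big(\Xi_{n,x_i}(x+e^{-t}\cdot)-\gamma r-y\big)\dd x\Big)\Big].
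\]
The change of variables $(u,y)\mapsto(u-n,e^n(y-x_i))$ in the white noise turns $(t,n,x_i)$ into $(r,0,0)$, and $B_i$ into the centred cube of side $T^{-2}(1-1/T)$. So $\Psi_f$ depends on $T$ but not on $t$ or $i$. Define
\[
\kappa_{T,b}(f):=\sqrt{2/\pi}\;T^{2d}\int_0^\infty y\,e^{\gamma(y+b)}\Psi_f(y+b)\dd y .
\]
Since $\Psi_{f(\cdot-a)}(y)=\Psi_f(y+a)$, the identity \eqref{eq:shift} holds.

The box $B_i$ meets at most $CT^{-2d}e^{dr}$ cells. By \eqref{eq:test}, $\Psi_f(y)$ is at most $C_0$ times the sum over these cells of $\E\,w(\Xi^*-y)$, with $\Xi^*$ as in Lemma~\ref{lem:cell} for $v=r$. That lemma gives
\begin{equation}\label{eq:Psi}
T^{2d}\int_0^\infty y^me^{\gamma(y+b)}\Psi_f(y+b)\dd y\le Cr^{m/2},\qquad m=1,3.
\end{equation}
In particular $\kappa_{T,b}(f)\le C\sqrt r=CT^{1/8}$.

\medskip\noindent\textbf{A formula for $p_i$.} Write $f=f_{k(i)}$ and
\[
v_i:=\big(V_R(x_i)-h-b\big)_+,\qquad e_i:=\ell^de^{dR-\gamma V_R(x_i)}.
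\]
Since $Y^i-m_t=\Xi_{n,x_i}-\gamma r-(V_n(x_i)-h)$, we have $\E[J_i\mid\F_n]=\Psi_f(V_n(x_i)-h)$. If $v_i=0$ then $p_i=0$. Otherwise, by the Markov property at time $R$,
\begin{align*}
p_i&=\int_0^\infty e^{\gamma(y-v_i)-d(n-R)}\kk_{n-R}(v_i,y)\Psi_f(y+b)\dd y\\
&=e_i\,T^{2d}\int_0^\infty t^{3/2}\kk_{n-R}(v_i,y)\,e^{\gamma(y+b)}\Psi_f(y+b)\dd y .
\end{align*}
We have $t/(n-R)=1+O(R/T)$. Lemma~\ref{lem:bm} and \eqref{eq:Psi} therefore give
\begin{equation}\label{eq:pi}
p_i\le C\sqrt r\,v_ie_i,\qquad\big|p_i-\kappa_{T,b}(f)v_ie_i\big|\le C\sqrt r\,v_ie_i\,\frac{R+v_i^2}T .
\end{equation}
Under the probability $e^{dR-\gamma V_R(x)}\cdot\P$, the process $(V_u(x))_{u\le R}$ is a standard Brownian motion. Hence $\sum_i\E[v_i^me_i]\le CR^{m/2}$ for $m=1,3$. Also $v_ie_i\le C\ell^de^{dR-\gamma b}$ deterministically, and a ball of radius $2e^{-R}$ contains at most $C\ell^{-d}e^{-dR}$ points $x_i$. As $\gamma>1$, the first bound in \eqref{eq:pi} yields \eqref{eq:psmall}. The second yields
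\begin{equation}\label{eq:sum1}
\sum_i\E\big|p_i-\kappa_{T,b}(f_{k(i)})v_ie_i\big|\le C\sqrt r\,R^{3/2}/T\le CT^{-1/8}.
\end{equation}

\noindent\textbf{The Riemann sum.} On $\Omega_T$, $V_R$ varies by at most $1/T$ on the grid cube centred at $x_i$. For $x$ in that cube,
\[
\big|v_ie^{-\gamma V_R(x_i)}-V_R(x)_+e^{-\gamma V_R(x)}\big|\le C\big(b+V_R(x)_+/T\big)e^{-\gamma V_R(x)}.
\]
By the same change of measure,
\[
\E\big[e^{dR-\gamma V_R(x)};\Omega_T\big]\le\rho/\sqrt R,\qquad\E\big[V_R(x)_+e^{dR-\gamma V_R(x)}\big]\le\sqrt R .
\]
The part of $Q_k$ not covered by its grid cubes has volume at most $C\ell\le C/T$. Therefore
\begin{equation}\label{eq:sum2}
\kappa_{T,b}(f_k)\,\E\Big[\Big|\sum_{i:\,k(i)=k}v_ie_i-Z_R(Q_k)\Big|;\Omega_T\Big]\le C\sqrt r\Big(\frac{b\rho}{\sqrt R}+\frac{\sqrt R}T\Big)\le CT^{-1/8}\log^5T .
\end{equation}
Finally, $|\prod_i(1-p_i)-e^{-\sum_ip_i}|\le\sum_ip_i^2$, whose mean is at most $Te^{-b}$ by \eqref{eq:psmall}. Combining this with \eqref{eq:sum1}, \eqref{eq:sum2} and Lemma~\ref{lem:omega} proves the lemma.
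\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:early}]
Here $n$ and $\ell$ refer to time $t$. There are at most $e^{CT}$ pairs $(i,j)$, so the complement of $\Omega_s'\cap\Omega_t'$ contributes at most $e^{-cT^2}$. By \eqref{eq:Jbound} and $w(y)\le e^{\gamma y}$, it suffices to bound the sum of
\[
\E\big[e^{\gamma(Y_\Delta^*+Y_{\Delta'}^*)}\one_{E_j}\big]
\]
over $s$-cells $\Delta$ meeting $B_i$ and $t$-cells $\Delta'$ meeting $B_j$, with $i\sim j$ and $i\ne j$. Each pair of cells occurs at most once.

Let $z,z'$ be the centres of $\Delta,\Delta'$. Their splitting time is
\[
q:=\min\Big\{s,\log\frac1{|z-z'|}\Big\}.
\]
Since $i\sim j$, we have $q\ge R-2$. If $t-s\ge r$, then $q\le s\le n$. If $s=t$, the boxes are distinct, so $|z-z'|\ge\ell/(2T)$ and $q\le n+4\log T$. In both cases there is $u\in[R,n]$ with $|u-q|\le4\log T$. We use the barrier only at this time:
\[
\one_{E_j}\le e^{\gamma(V_u(x_j)-b)}.
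\]

Consider the Gaussian field $\Gamma(x,x'):=Y_s(x)+Y_t(x')-L_u(x_j)$ on $\Delta^+\times(\Delta')^+$. On this set $|x'-x_j|\le e^{-u}$ and $|x-x_j|\le C(e^{-q}+e^{-u})$. By Lemma~\ref{lem:cov}, the three covariances between $Y_s(x)$, $Y_t(x')$ and $L_u(x_j)$ all equal $q+O(\log T)$. Hence
\[
\Var\Gamma(x,x')\le s+t-q+C\log T .
\]
After rescaling $x$ by $e^s$ and $x'$ by $e^t$, Lemma~\ref{lem:gauss} applies to $\Gamma$. Since $\gamma^2=2d$,
\[
\E\big[e^{\gamma(Y_\Delta^*+Y_{\Delta'}^*)}\one_{E_j}\big]\le e^{-\gamma(m_s+m_t)+2du-\gamma b}\,\E e^{\gamma\sup\Gamma}\le T^Ce^{-\gamma b}\,e^{-d(s+t)+dq}.
\]
For fixed $\Delta'$,
\[
\sum_\Delta e^{-ds+dq}=\sum_\Delta e^{-ds}\max\{e^{-s},|z-z'|\}^{-d}\le CT,
\]
and there are at most $Ce^{dt}$ cells $\Delta'$. The total is at most $T^Ce^{-\gamma b}\le C/T$, because $b\ge\frac12\log^3T$.
\end{proof}

\section{Discussion and related works}

\noindent\textbf{Convergence in law.}
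The recentred maximum converges in law for the discrete GFF~\cite{BDZ}, for the fields $L_t$~\cite{Madaule}, and for a general class of lattice fields~\cite{DRZ}. Biskup and Louidor described the extremal process of the discrete GFF with its clusters~\cite{BL1} and identified its intensity with the critical Liouville measure~\cite{BL2}. Poisson--Dirichlet statistics and freezing were established in~\cite{AZ,MRV,BL1}. Bertacco and Hairer described the shape of $L_t$ near its extrema~\cite{BH1} and proved stable convergence of supercritical chaos for convolution approximations~\cite{BH2}. The form of our limits is the one these works predict. They are distributional results, and do not give the frequencies observed along a single realisation.

\medskip
\noindent\textbf{Origin of the arguments.}
Conditioning on an early time and bounding the variance of the time average is the scheme of~\cite{ABK1}. Flath~\cite{Flath} showed that path localisation holds with a polynomial error, and that this is enough for an ergodic theorem. Entropic repulsion goes back to Bramson~\cite{Bramson}. Separated boxes, the splitting into coarse and fine fields, and the definition of the constant by a Cauchy argument follow~\cite{BDZ}.

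Two features keep the present proof short. First, the barrier is flat and its height $b$ satisfies $\log T\ll b\ll\sqrt r$. It is low enough to be respected by extremal points, and high enough to reduce the two-point estimate to a Chernoff bound. Second, all errors are polynomial in $T$ although the constants $\kappa_{T,b}$ are unknown, so overlapping windows can be compared.

\medskip
\noindent\textbf{Beyond Gaussian fields.}
Since our results hold almost surely, they remain true for any field whose law is absolutely continuous with respect to that of $X$. By Proposition~\ref{prop:stab}, they also hold for $X+H$, where $H$ is any random continuous function, with $\mu$ replaced by $e^{\gamma H}\mu$. No independence between $X$ and $H$ is needed.

\medskip
\noindent\textbf{What is not covered.}
The polynomial rate is proved only for cut-offs of $L$ (Theorem~\ref{thm:ref}), and we have not optimised its exponent. Our functionals are bounded, so we do not obtain the analogue of the unbounded case in~\cite[Theorem~1.2]{Flath}. Lattice fields and characteristic polynomials of random matrices would need their own versions of Lemmas~\ref{lem:loc}--\ref{lem:early}.

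\end{document}
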